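\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the approximate\\
Loebl--Koml\'os--S\'os conjecture for dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Piguet and Stein proved that a large graph in which at least half of the
vertices have degree at least $(1+\eta)k$ contains every tree with at most $k$
edges, provided that $k$ is linear in the order of the graph. We give a short
proof of this theorem. It relies only on the regularity lemma and K\H onig's
theorem, and it embeds every tree by the same greedy procedure.
\end{abstract}

\section{Introduction}

A graph of minimum degree $k$ contains every tree with $k$ edges, since the
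tree can be embedded one vertex at a time. The following conjecture predicts
that the median degree can take the place of the minimum degree.

\begin{conjecture}[Loebl, Koml\'os, S\'os~\cite{efls}]\label{conj}
If at least half of the vertices of a graph $G$ have degree at least $k$, then
every tree with at most $k$ edges embeds in $G$.
\end{conjecture}

We are concerned with the dense case, in which $k$ is linear in the order of
$G$. Our aim is a short proof of the following approximate version.

\begin{theorem}[Piguet, Stein~\cite{ps}]\label{thm:main}
Given $\eta,q>0$, there exists $n_0\in\mathbb N$ with the following property.
Let $n\geq n_0$ and $k\geq qn$, and let $G$ be an $n$-vertex graph with at
least $n/2$ vertices of degree at least $(1+\eta)k$. Then every tree with at
most $k$ edges is a subgraph of $G$.
\end{theorem}

The case $k=n/2$ is due to Ajtai, Koml\'os and Szemer\'edi~\cite{aks}. The
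error term $\eta k$ was removed by Zhao~\cite{zhao} in that case, and by
Hladk\'y and Piguet~\cite{hp} and Cooley~\cite{cooley} for all $k\geq qn$.
Hladk\'y, Koml\'os, Piguet, Simonovits, Stein and Szemer\'edi~\cite{sparse}
obtained an approximate version for sparse graphs, and Klimo\v sov\'a, Piguet
and Rozho\v n~\cite{kpr} extended Theorem~\ref{thm:main} to take account of the
sizes of the colour classes of the tree. These strengthenings all have more
involved proofs than~\cite{ps}. The analogue of Conjecture~\ref{conj} for the
average degree, the Erd\H os--S\'os conjecture, recently received a short proof
by GPT-6 Astra (see~\cite{wood}). We use none of these results.

\medskip

Our proof keeps the framework of~\cite{aks,ps}. We find two adjacent clusters
and a matching in the cluster graph, cut the tree into small pieces at a
bounded number of vertices, and embed the pieces in regular pairs. The three
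lemmas we need are variants of known ones, and we prove them in full.
Lemma~\ref{lem:match} is modelled on the matching lemma of~\cite{ps}, from which
it takes its double counting. Following~\cite{kpr}, we only match clusters of
large degree to clusters of small degree, which makes the Gallai--Edmonds
theorem unnecessary. Lemma~\ref{lem:cut} is a weak form of the fine partitions
of~\cite{hp}, and Lemma~\ref{lem:emb} is standard. As in~\cite{kpr}, we discard
a few vertices before applying the regularity lemma, and we embed all the
cutting vertices before any of the pieces.

The new part is the embedding procedure of Section~\ref{sec:emb}. In~\cite{ps},
the two outcomes of the matching lemma lead to two different embeddings. Both
divide the matching between two families of pieces and keep the matching edges
balanced, and one of them also needs a second decomposition of the tree. In
\cite{kpr} there are four configurations to treat. We replace all of this by
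one rule: \emph{as long as some piece fits into some matching edge both ways
round, put it there, with its larger colour class in the cluster of small
degree}. When the rule no longer applies, a single count shows that the
remaining pieces can be embedded greedily.

\medskip

Section~\ref{sec:prelim} contains the facts on regularity and the matching
lemma, and Section~\ref{sec:proof} the proof of Theorem~\ref{thm:main}. In
Section~\ref{sec:ext} we note that the same proof gives the extension to
bipartite graphs with few cycles found in~\cite{ps}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Regularity}\label{sec:reg}

The \emph{density} of a pair of disjoint vertex sets $C,D$ is
$d(C,D):=e(C,D)/(|C||D|)$. The pair is \emph{$\eps$-regular} if
$|d(C',D')-d(C,D)|<\eps$ for all $C'\subseteq C$ and $D'\subseteq D$ with
$|C'|>\eps|C|$ and $|D'|>\eps|D|$. We use Szemer\'edi's regularity lemma in its
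degree form.

\begin{theorem}[Regularity lemma, see~{\cite[Theorem~1.10]{ks}}]\label{thm:reg}
For every $\eps>0$ there is an $M_0$ such that the following holds for every
$\gamma\in[0,1]$ and every graph $G$ of sufficiently large order $n$. There are
a partition $V(G)=C_0\cup C_1\cup\dots\cup C_N$ and a spanning subgraph $G'$ of
$G$ such that
\begin{itemize}
\item $N\leq M_0$, $|C_0|\leq\eps n$, and $C_1,\dots,C_N$ have the same size
$s$,
\item $\deg_{G'}(v)\geq\deg_G(v)-(\gamma+\eps)n$ for every vertex $v$,
\item in $G'$, the sets $C_1,\dots,C_N$ are independent, and any two of them
form an $\eps$-regular pair whose density is either $0$ or at least $\gamma$.
\end{itemize}
\end{theorem}

The sets $C_1,\dots,C_N$ are the \emph{clusters}. Densities, and neighbourhoods
of vertices, will always be taken in $G'$, and we set $d(C,C):=0$. The
\emph{cluster graph} $H$ has the clusters as its vertices, and has an edge $CD$
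of weight $d(C,D)s$ whenever $d(C,D)>0$. In a weighted graph, $\deg_Q(C)$
denotes the total weight of the edges from the vertex $C$ to the set $Q$, and
$\deg(C)$ the total weight of all edges at $C$.

Let $C,D$ be clusters. A vertex $v\in C$ is \emph{typical} to a set
$Y\subseteq D$ if it has at least $(d(C,D)-\eps)|Y|$ neighbours in $Y$.
Applying the definition of regularity to $Y$ and the set of vertices that fail
this condition, we see that
\begin{equation}\label{eq:typ}
\text{if $|Y|>\eps s$, then at most $\eps s$ vertices of $C$ are not typical to
$Y$.}
\end{equation}

\subsection{The matching}\label{sec:match}

K\H onig's theorem (see~\cite[Theorem~2.1.1]{diestel}) says that every
bipartite graph has a matching $M$ and a vertex cover $Z$ with $|Z|=|M|$. Such
a cover consists of exactly one end of each edge of $M$.

\begin{lemma}\label{lem:match}
Let $H$ be a graph with positive edge weights, and let $K>0$. Set
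$L:=\{C\in V(H):\deg(C)\geq K\}$ and $S:=V(H)\setminus L$, and suppose that
$|L|>|S|$. Then $H$ has a matching $M$ between $L$ and $S$ and an edge $AB$
such that, for $Q:=L\cup V(M)$, we have $\deg_Q(A)\geq K$ and one of the
following holds.
\begin{enumerate}[(a)]
\item $\deg_Q(B)\geq K$.
\item $\deg_Q(B)\geq K/2$, and no edge of $M$ has both ends adjacent to $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply K\H onig's theorem to the edges between $L$ and $S$ to obtain $M$ and
$Z$. Set $L':=L\setminus Z$ and $S':=S\setminus V(M)=V(H)\setminus Q$. Then
\begin{equation}\label{eq:konig}
|L'|=|L|-|M|+|S\cap Z|>|S'|+|S\cap Z|.
\end{equation}
Since $Z$ is a cover, there are no edges between $L'$ and $S'$. So
$\deg_Q(A)\geq K$ for all $A\in L'$, and any edge inside $L'$ satisfies~(a).

We may thus assume that $L'$ is independent. Its neighbourhood $Y$ then lies in
$Z$, and so contains at most one end of each edge of $M$. If some $B\in Y$ has
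$\deg_Q(B)\geq K/2$, then (b) holds for $B$ and any neighbour $A\in L'$ of $B$.

Suppose there is no such $B$. Each vertex of $L'$ sends weight at least $K$ to
$Y$, and each vertex of $Y$ receives less than $K/2$ from $L'\subseteq Q$.
Hence $2|L'|\leq|Y|$. Each vertex of $Y\cap L$ sends weight at least $K/2$ to
$S'$, and each vertex of $S'$ receives less than $K$. Hence
$|Y\cap L|\leq2|S'|$. Together these give
$2|L'|\leq|Y|\leq2|S'|+|S\cap Z|$, contrary to~\eqref{eq:konig}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Overview}

In Section~\ref{sec:prep} we apply Lemma~\ref{lem:match} to the cluster graph.
In Section~\ref{sec:cut} we cut the tree at a bounded number of \emph{seeds}
into small \emph{shrubs}. The seeds are embedded first, in $A\cup B$. After
that the shrubs can be embedded in any order. By the lemma of
Section~\ref{sec:lemma}, all that a shrub needs is a cluster in which its seeds
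have many unused neighbours, and an adjacent cluster that is not yet full.

A cluster in $L$ always has a neighbour that is not full, since its degree
exceeds the order of the tree. A matched cluster $C\in S$ relies on its partner
$D\in L$, and the one danger is that $D$ fills up while $C$ is hardly used. The
rule stated in the introduction prevents this. It makes sure that the used part
of $C$ accounts for the smaller of the degrees of a seed into $C$ and into $D$.
If $D$ later becomes full, then $D$ accounts for the larger one. So, up to
small errors, a seed never loses more neighbours than we have embedded
vertices.

\subsection{Preparations}\label{sec:prep}

We may assume that $\eta,q\leq1$. Set
\[
\gamma:=\frac{\eta q}{13}\qquad\text{and}\qquad\eps:=\frac{\gamma^2}{5},
\]
let $M_0$ be given by Theorem~\ref{thm:reg}, and let $n$ be large in terms of
these constants. Let $G$ and $k$ be as in Theorem~\ref{thm:main}, and let $T$
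be a tree with at most $k$ edges. Note that $|V(T)|\leq k+1\leq n$. Set
\[
K:=k+10\gamma n.
\]

Fix a set $V^+$ of $\lceil n/2\rceil$ vertices of degree at least
$(1+\eta)k\geq k+13\gamma n$. Delete $\lceil\gamma n\rceil$ vertices outside
$V^+$, and apply Theorem~\ref{thm:reg} to the remaining graph. This yields $G'$
and a cluster graph $H$ with $N$ clusters of size $s$, where
$Ns\leq(1-\gamma)n$. Define $L$ and $S$ as in Lemma~\ref{lem:match}.

In $G'$, every vertex of $V^+$ has at least
\[
k+13\gamma n-\lceil\gamma n\rceil-(\gamma+2\eps)n\geq K+\eps n
\]
neighbours outside $C_0$. So if a cluster $C$ contains more than $\eps s$
vertices of $V^+$, then regularity gives
$\deg(C)\geq\sum_{D\neq C}(d(C\cap V^+,D)-\eps)s\geq K$, that is, $C\in L$.
Thus all but at most $2\eps n$ vertices of $V^+$ lie in clusters from $L$, and
\[
|L|s\geq\frac n2-2\eps n>\frac{(1-\gamma)n}2\geq\frac{Ns}2 .
\]
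It follows that $|L|>|S|$, and also that $s\geq n/(3M_0)$. Let $M$, $A$, $B$
and $Q$ be given by Lemma~\ref{lem:match}.

\subsection{Partitioning the tree}\label{sec:cut}

\begin{lemma}\label{lem:cut}
Let $T$ be a tree, let $\emptyset\neq R\subseteq V(T)$, and let $t>0$. There is
a set $W$ with $R\subseteq W\subseteq V(T)$ and $|W|\leq6(|V(T)|/t+|R|)$ such
that every component $F$ of $T-W$ has at most $t$ vertices, and is joined to
$W$ either by one edge, or by two edges whose ends in $F$ are distinct and lie
in the same colour class.
\end{lemma}

\begin{proof}
Root $T$ arbitrarily. As long as more than $t$ vertices remain, choose a vertex
$x$ furthest from the root such that $x$ and its remaining descendants number
more than $t$. Mark $x$, and remove it together with these descendants. Let
$W_0$ consist of $R$ and the marked vertices. Then $|W_0|\leq|V(T)|/t+|R|$, and
each component of $T-W_0$ has at most $t$ vertices.

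Let $T_0$ be the smallest subtree of $T$ containing $W_0$. Its leaves lie in
$W_0$, so at most $|W_0|$ vertices have degree at least $3$ in $T_0$. Add these
to $W_0$ to obtain $W_1$. The set $W_1$ cuts $T_0$ into $|W_1|-1$ paths. From
each such path of length $2$ or $3$ take all inner vertices, and from each of
odd length at least $5$ take the first inner vertex. Add these to $W_1$ to
obtain $W$. Then $|W|\leq3|W_1|\leq6|W_0|$, and $W$ cuts $T_0$ into single
edges and paths of even length at least~$4$.

A component of $T-W$ that avoids $T_0$ sends just one edge to $W$. Any other
component meets $T_0$ in the interior of one of the even paths, and its edges
to $W$ are the first and the last edge of that path.
\end{proof}

Apply Lemma~\ref{lem:cut} to our tree $T$, with $t:=\eps s$ and with $R$ a
single vertex. Call the vertices of $W$ \emph{seeds} and the components of
$T-W$ \emph{shrubs}. As $n$ is large,
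\begin{equation}\label{eq:W}
|W|\leq 18M_0/\eps+6\leq\eps s.
\end{equation}
The seeds adjacent to any one shrub lie in the same colour class of $T$. We
label the two colour classes with $A$ and $B$, and speak of an
\emph{$A$-shrub} or a \emph{$B$-shrub} according to the label of the adjacent
seeds. The shrubs have at most $k$ vertices in total, so we can choose the
labels in such a way that
\begin{equation}\label{eq:half}
\text{the $B$-shrubs have at most $k/2$ vertices in total.}
\end{equation}

\subsection{An embedding lemma for forests}\label{sec:lemma}

The next lemma serves for the seeds as well as for the shrubs.

\begin{lemma}\label{lem:emb}
Let $CD\in E(H)$, and let $F$ be a forest on at most $\eps s$ vertices with
bipartition $(F_C,F_D)$. Suppose each vertex $x$ of $F$ has a list $\Lambda(x)$
of at least $\gamma s$ vertices, contained in $C$ if $x\in F_C$ and in $D$ if
$x\in F_D$. If at most three different lists occur on each side, then $F$ has
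an embedding in $G'$ that maps each vertex into its list.
\end{lemma}

\begin{proof}
We only use vertices of $C\cup D$ that are typical to all lists on the opposite
side. By~\eqref{eq:typ}, this excludes at most $3\eps s$ vertices on each side.
Embed the vertices of $F$ in an order in which each has at most one earlier
neighbour. The candidates for $x$ are the vertices of $\Lambda(x)$ adjacent to
the image of that neighbour, or all of $\Lambda(x)$ if there is none. There are
at least $(\gamma-\eps)\gamma s\geq4\eps s$ candidates. At most $3\eps s$ of
them are excluded and fewer than $\eps s$ are occupied, so one is available.
\end{proof}

\subsection{The embedding}\label{sec:emb}

We now construct an embedding $\varphi$ of $T$ in $G'$.

\paragraph{The seeds.}
Call a vertex of $A\cup B$ \emph{good} if it is typical to all but at most
$\gamma N$ clusters. By~\eqref{eq:typ}, each of $A$ and $B$ contains at most
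$\eps sN/(\gamma N)\leq s/2$ vertices that are not good. So by~\eqref{eq:W} and
Lemma~\ref{lem:emb} we can embed $T[W]$, mapping each seed to a good vertex of
the cluster given by its label.

For a shrub $F$ and a cluster $C$, set
\[
f_F(C):=\min\{|N(\varphi(x))\cap C| : x\text{ is a seed adjacent to }F\}.
\]
These numbers stay fixed from now on. Let $F$ be an $X$-shrub, where
$X\in\{A,B\}$. Then $f_F(C)=0$ unless $XC\in E(H)$. Moreover, $F$ is adjacent
to at most two seeds, so $f_F(C)\geq(d(X,C)-\eps)s$ for all but at most
$2\gamma N$ clusters $C$. Hence
\begin{equation}\label{eq:f}
\sum_{C\in Q}f_F(C)\geq\deg_Q(X)-3\gamma n.
\end{equation}

\paragraph{Embedding one shrub.}
At any moment, let $u(C)$ be the number of vertices of the cluster $C$ that are
occupied by shrubs. We say that $C$ is
\[
\text{\emph{open for $F$} if }\ u(C)+2\gamma s\leq f_F(C),
\qquad
\text{\emph{full} if }\ u(C)+2\gamma s>s.
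\]
A cluster that is open for some shrub is not full.

\begin{claim}\label{cl:step}
Let $F$ be a shrub that is not yet embedded, and let $CD\in E(H)$, where $C$ is
open for $F$ and $D$ is not full. Then $\varphi$ can be extended to $F$, so
that the colour class of $F$ that has neighbours in $W$ goes to $C$ and the
other class goes to $D$.
\end{claim}

\begin{proof}
At most two vertices of $F$ are adjacent to a seed, and each of them to only
one. As the list of a vertex adjacent to the seed $x$, take the unused
neighbours of $\varphi(x)$ in $C$. As the list of any other vertex, take all
unused vertices of $C$ or of $D$, according to its class. Every list has size
at least $2\gamma s-|W|\geq\gamma s$, so Lemma~\ref{lem:emb} applies.
\end{proof}

The shrubs are embedded in two phases. From now on, whenever we write an edge
of $M$ as $CD$, we mean that $C\in S$ and $D\in L$.

\paragraph{The first phase.}
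As long as there are an unembedded shrub $F$ and an edge $CD\in M$ with both
ends open for $F$, embed $F$ in $C\cup D$. Claim~\ref{cl:step} allows us to do
so either way round, and we put at least half of the vertices of $F$ in $C$.
Thus $u(C)\geq u(D)$ holds for all $CD\in M$ throughout this phase.

When the phase ends, let $F$ be any remaining shrub and let $CD\in M$. One of
$C$ and $D$ is not open for $F$. Since $u(C)\geq u(D)$, it follows that
\begin{equation}\label{eq:key}
\min\{f_F(C),f_F(D)\}<u(C)+2\gamma s.
\end{equation}
As $u(C)$ can only grow, \eqref{eq:key} stays true however we continue.

\paragraph{The second phase.}
We embed the remaining shrubs one by one, the $B$-shrubs before the $A$-shrubs,
each in an arbitrary edge of $H$ to which Claim~\ref{cl:step} applies. We have
to show that there always is such an edge.

Let $F$ be the next shrub, say an $X$-shrub, and let $m:=\sum_{C\in V(H)}u(C)$.
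Then
\begin{equation}\label{eq:room}
\deg_Q(X)>m+5\gamma n.
\end{equation}
Indeed, as $m\leq k$, this is clear if $\deg_Q(X)\geq K$. Otherwise $X=B$ and
outcome~(b) of Lemma~\ref{lem:match} holds. In that event no edge of $M$ ever
has both ends open for an $A$-shrub, so only $B$-shrubs have been embedded so
far. Thus $m<k/2$ by~\eqref{eq:half}, while
$\deg_Q(B)\geq K/2=k/2+5\gamma n$. This proves~\eqref{eq:room}.

By~\eqref{eq:f} and~\eqref{eq:room},
\begin{equation}\label{eq:sum}
\sum_{C\in Q}f_F(C)>m+2\gamma n\geq\sum_{C\in Q}\bigl(u(C)+2\gamma s\bigr).
\end{equation}
The full clusters together contain at most $m+2\gamma n<K$ vertices, so every
cluster in $L$ has a neighbour in $H$ that is not full. We are therefore done
if some cluster in $L$ is open for $F$.

Assume that none is. The set $Q$ is made up of the edges of $M$ and the
unmatched clusters of $L$, so~\eqref{eq:sum} yields an edge $CD\in M$ with
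\begin{equation}\label{eq:edge}
f_F(C)+f_F(D)>u(C)+u(D)+4\gamma s.
\end{equation}
Since $D\in L$ is not open for $F$, this shows that $C$ is. Subtracting
\eqref{eq:key} from~\eqref{eq:edge}, we get
\[
s\geq\max\{f_F(C),f_F(D)\}>u(D)+2\gamma s,
\]
so $D$ is not full. Hence Claim~\ref{cl:step} applies to $CD$. All shrubs can
therefore be embedded, and Theorem~\ref{thm:main} is proved.\qed

\section{An extension: graphs with few cycles}\label{sec:ext}

Because the seeds are embedded before everything else, additional edges between
them cause no difficulty. This gives a second result of~\cite{ps}.

\begin{theorem}[Piguet, Stein~\cite{ps}]
Let $c\in\mathbb N$. If $n_0$ may also depend on $c$, then the graph $G$ of
Theorem~\ref{thm:main} contains every connected bipartite graph $J$ with $k+1$
vertices and at most $k+c$ edges.
\end{theorem}

\begin{proof}
Let $T$ be a spanning tree of $J$; it has the same colour classes as $J$. In
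Section~\ref{sec:cut}, add to $R$ the ends of the at most $c$ edges of $J$
outside $T$. Then $h:=|W|$ is still bounded independently of $n$.

There are at least $(\gamma-\eps)s^2/4=\Omega(n^2)$ edges between the good
vertices of $A$ and those of $B$. By the K\H ov\'ari--S\'os--Tur\'an
theorem~\cite{kst}, a graph on at most $n$ vertices with no $K_{h,h}$ has
$O(n^{2-1/h})$ edges. So for large $n$ these edges contain a copy of $K_{h,h}$.
Map the seeds to this copy according to their labels. This embeds $J[W]$, and
the shrubs are then embedded exactly as before.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aks}
M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi, On a conjecture of Loebl. In
\emph{Graph Theory, Combinatorics, and Algorithms (Kalamazoo, 1992)}, pages
1135--1146. Wiley, New York, 1995.

\bibitem{cooley}
O.~Cooley, Proof of the Loebl--Koml\'os--S\'os conjecture for large, dense
graphs. \emph{Discrete Math.}, 309:6190--6228, 2009.

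\bibitem{diestel}
R.~Diestel, \emph{Graph Theory} (3rd edition). Springer, 2005.

\bibitem{efls}
P.~Erd\H os, Z.~F\"uredi, M.~Loebl and V.~T.~S\'os, Discrepancy of trees.
\emph{Studia Sci.\ Math.\ Hungar.}, 30:47--57, 1995.

\bibitem{sparse}
J.~Hladk\'y, J.~Koml\'os, D.~Piguet, M.~Simonovits, M.~Stein and
E.~Szemer\'edi, The approximate Loebl--Koml\'os--S\'os conjecture I--IV.
\emph{SIAM J.\ Discrete Math.}, 31:945--1148, 2017.

\bibitem{hp}
J.~Hladk\'y and D.~Piguet, Loebl--Koml\'os--S\'os conjecture: dense case.
\emph{J.~Combin.\ Theory Ser.~B}, 116:123--190, 2016. arXiv:0805.4834.

\bibitem{kpr}
T.~Klimo\v sov\'a, D.~Piguet and V.~Rozho\v n, A version of the
Loebl--Koml\'os--S\'os conjecture for skew trees. \emph{European J.\ Combin.},
88:103106, 2020. arXiv:1802.00679.

\bibitem{ks}
J.~Koml\'os and M.~Simonovits, Szemer\'edi's regularity lemma and its
applications in graph theory. In \emph{Combinatorics, Paul Erd\H os is Eighty,
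Vol.~2}, pages 295--352. J\'anos Bolyai Math.\ Soc., Budapest, 1996.

\bibitem{kst}
T.~K\H ov\'ari, V.~T.~S\'os and P.~Tur\'an, On a problem of K.~Zarankiewicz.
\emph{Colloq.\ Math.}, 3:50--57, 1954.

\bibitem{ps}
D.~Piguet and M.~J.~Stein, An approximate version of the
Loebl--Koml\'os--S\'os conjecture. \emph{J.~Combin.\ Theory Ser.~B},
102:102--125, 2012. arXiv:0708.3355.

\bibitem{wood}
D.~R.~Wood, The Erd\H os--S\'os theorem. arXiv:2609.17877, 2026.

\bibitem{zhao}
Y.~Zhao, Proof of the $(n/2-n/2-n/2)$ conjecture for large $n$.
\emph{Electron.\ J.\ Combin.}, 18:P27, 2011.

\end{thebibliography}
\end{document}
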